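\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Linear independence of Eichler integrals at CM points]{Linear independence of Eichler integrals at CM points and of cycle integrals of meromorphic modular forms}
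\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that at every CM point of large discriminant $d$ lying high in the cusp, the Eichler integrals of linearly independent modular forms of weight $2k\geq4$ with algebraic coefficients take linearly independent values. The result is effective, and the level and the degree of the coefficient field may grow like a power of $|d|$. Up to a space of bounded dimension, this determines which combinations of the meromorphic modular forms attached to such points have rational cycle integrals. We also obtain linear independence results for cycle integrals along a fixed geodesic and for values of Epstein zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kohnen and Zagier \cite{KZ} and Katok \cite{Ka}, it has been known that modular forms built from binary quadratic forms tend to have rational periods. Let $k\geq2$ and $\Gamma=\Gamma_0(N)$. To an integral binary quadratic form $Q_0=[a,b,c]$ with $N\mid a$ and discriminant $D\neq0$ one attaches the series
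\[
f_{k,Q_0}(z):=\frac{|D|^{k-\frac12}}{\pi}\sum_{Q\in[Q_0]}Q(z,1)^{-k},
\]
summed over its $\Gamma$-class. An indefinite form $A$ gives a cusp form $f_{k,A}\in S_{2k}(\Gamma)$. A positive definite form $P$ gives a meromorphic modular form $f_{k,P}$, with poles on the orbit of the root $\tau_P\in\H$ of $P(z,1)$. If the discriminant of $A$ is not a square, which we always assume, then $A$ defines a closed geodesic $c_A$, and one can form the cycle integral
\[
\cC(f_{k,P},A):=\int_{c_A}f_{k,P}(z)A(z,1)^{k-1}dz,
\]
taken as a principal value if necessary.

L\"obrich and Schwagenscheidt \cite{LS} proved that certain linear combinations of these numbers are rational, for instance those in which $f_{k,P}$ is replaced by its image under a Hecke operator annihilating $S_{2k}(\Gamma)$. They conjectured the same for combinations coming from weakly holomorphic forms of weight $\frac32-k$. Schwagenscheidt \cite{Schw} proved this in level one for odd $k$ and sketched the general case, and Du \cite{Du} has announced that the corresponding combinations of Heegner cycles vanish in the Chow group. On the other hand, the values in \cite{LS}, such as $\cC(f_{6,[1,1,1]},[1,1,-1])\approx142.36448$, suggest that rationality is exceptional. This raises the question of finding \emph{all} linear relations among the cycle integrals modulo $\Q$.

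The question is governed by the Eichler integrals
\[
I_P(F):=\int_{\tau_P}^{i\infty}F(z)P(z,1)^{k-1}dz
\]
of modular forms $F$ of weight $2k$. In weight $2$ these are logarithms of algebraic points on commutative algebraic groups, for which there is a well-developed transcendence theory. In higher weight they describe the complex Abel--Jacobi images of Heegner cycles, and no algebraic group is available. Schoen \cite{Scho}, Bertolini, Darmon, Lilienfeldt, and Prasanna \cite{BDLP}, and Lilienfeldt \cite{Li} estimated such integrals for CM points approaching the cusp. Their estimates show that the Abel--Jacobi images have large or infinite order, and they turn to \'etale cohomology to prove that the cycles themselves are independent. This leaves open whether the complex numbers $I_P(F)$ are independent.

The purpose of this paper is to prove that they are, at every CM point of large discriminant which lies high enough in the cusp. Eichler integrals are built from $G$-functions of $1/j$. The criteria of Bombieri \cite{Bo}, Chudnovsky--Chudnovsky \cite{CC}, and Andr\'e \cite{An} need $\log|j(\tau_P)|$ to be much larger than the degree of $j(\tau_P)$, by a factor which grows with the height. For singular moduli of discriminant $d$, however, the degree is $|d|^{1/2+o(1)}$, the height is unbounded, and $\log|j(\tau_P)|$ is at most about $\pi|d|^{1/2}$. We give a method which works even when $\log|j(\tau_P)|$ is smaller than the degree by a power of $|d|$.

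\section{Statement of results}

Throughout, $k\geq2$. For a number field $E\subset\C$, let $M^0_{2k}(M,E)$ be the space of holomorphic modular forms of weight $2k$ for $\Gamma_1(M)$ whose Fourier expansion at $i\infty$ has coefficients in $E$ and no constant term. Our main result is as follows.

\begin{theorem}\label{main}
Let $\delta=\frac{1}{50(k+1)}$. There is an effectively computable constant $d_0$, depending only on $k$, with the following property. Let $P=[a,b,c]$ be a positive definite form of discriminant $d$ with $|d|\geq d_0$, and suppose that
\[
\max\big(a,\,M,\,[E:\Q]\big)\leq|d|^{\delta}.
\]
Then for every non-zero $F\in M_{2k}^0(M,E)$ we have
\[
\pi^kI_P(F)\notin E(j(\tau_P)).
\]
In particular, if $F_1,\dots,F_r\in M^0_{2k}(M,E)$ are linearly independent, then the numbers $1,\pi^kI_P(F_1),\dots,\pi^kI_P(F_r)$ are linearly independent over $E$.
\end{theorem}

The theorem gives a power of $|d|$ independent numbers at a single CM point, and there is no exceptional set of forms or points. In the applications below, $\delta$ and $d_0$ denote effectively computable positive constants depending only on $k$.

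We first give a converse to the rationality theorem \cite[Theorem 2.3]{LS}. Fix a positive definite form $P_0=[a_0,b_0,c_0]$ of discriminant $d$ and a positive integer $\ell$. Let $\mathcal Z$ be the space of formal $\Q$-linear combinations $Z=\sum\lambda_PP$ of positive definite forms $P=[a_P,b_P,c_P]$ with $N\mid a_P$ and
\[
\tau_P=t_P\tau_{P_0}+v_P,\qquad t_P\mid\ell,\quad v_P\in\tfrac1\ell\Z.
\]
Put $f_{k,Z}:=\sum\lambda_Pf_{k,P}$. We call $Z$ a \emph{functional relation} if
\[
(F|Z)(z):=\sum_P\lambda_P\,(a_P/a_0)^{k-1}\,t_P^{2k-1}F(t_Pz+v_P)
\]
vanishes identically for all $F\in S_{2k}(\Gamma)$. The Hecke translates considered in \cite{LS} are of this kind.

\begin{theorem}\label{converse}
Let $|d|\geq d_0$ and $\max(a_0,\ell,N)\leq|d|^\delta$. In the space of those $Z\in\mathcal Z$ for which all cycle integrals of $f_{k,Z}$ are rational, the functional relations form a subspace of codimension at most $2\dim S_{2k}(\Gamma)$.
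\end{theorem}

For a single form $f_{k,P}$, the presence of oldforms rules out all exceptions.

\begin{theorem}\label{every}
Let $N\geq2$, and let $k=6$ or $k\geq8$. If $P=[a,b,c]$ is positive definite of discriminant $d$ with $N\mid a$, $a\leq|d|^\delta$, and $|d|\geq d_0$, then $f_{k,P}$ has an irrational cycle integral.
\end{theorem}

\begin{remark}
By Lemma~\ref{periods}, all cycle integrals of $f_{k,Z}$ are rational if and only if $\sum\lambda_PI_P$ is a rational combination of period functionals on $S_{2k}(\Gamma)$. For Heegner points this means that the corresponding combination of Heegner cycles has torsion image under the complex Abel--Jacobi map, see \cite[Theorem 1.1]{Li}. Thus Theorem~\ref{converse} determines the kernel of this map on $\mathcal Z$ up to a space whose dimension is bounded independently of $d$ and $\ell$. Theorem~\ref{every} says that each of the cycles in question has an image of infinite order.
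\end{remark}

Next we fix the geodesic. For a negative integer $d$ and integers $\ell\geq1$ and $b$, we consider the forms
\[
P_b:=[\ell^2,-2b\ell,b^2-d],\qquad\tau_{P_b}=\frac{\sqrt d+b}{\ell},
\]
all of which have discriminant $4\ell^2d$.

\begin{theorem}\label{geodesic}
Let $N=1$ and suppose that $f_{k,A}\neq0$. Let $|d|\geq d_0$ and let $\ell\leq|d|^\delta$ be an odd prime. Then the numbers $\cC(f_{k,P_b},A)$ with $1\leq b\leq\frac{\ell-1}2$ span a subspace of $\R/\Q$ of dimension greater than
\[
\frac{\ell-1}{2}-4\dim S_{2k}(\Gamma).
\]
\end{theorem}

\begin{example}
Let $N=1$, $k=6$, and $A=[1,1,-1]$. Then $f_{6,A}$ is a non-zero real multiple of the discriminant function $\Delta$, see \cite{KZ}. By Theorem~\ref{main}, the quotient $I_P(\Delta(z))/I_P(\Delta(2z))$ is irrational for $P=[1,0,c]$ and all large $c$. By \eqref{change} and Lemma~\ref{formula}, at least one of
\[
\cC(f_{6,[1,0,c]},A),\qquad\cC(f_{6,[1,0,4c]},A)
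\]
is therefore irrational for every large $c$.
\end{example}

Finally, we apply Theorem~\ref{main} to Eisenstein series. Let $\zeta_P(k):=\sum_{(m,n)\neq(0,0)}P(m,n)^{-k}$ be the Epstein zeta function of $P$.

\begin{theorem}\label{epstein}
Let $|d|\geq d_0$ and $\ell\leq|d|^\delta$. Then the numbers
\[
\pi^k\qquad\text{and}\qquad\zeta_{P_b}(k)-\zeta_{P_0}(k),\quad1\leq b\leq\ell/2,
\]
are linearly independent over every number field of degree at most $|d|^\delta$.
\end{theorem}

These values are the imaginary quadratic counterparts of the Hurwitz zeta values in the Chowla--Milnor conjecture, for which we refer to \cite{CM}.

We point out two limitations. The method does not reach a fixed CM point such as $\tau_{[1,1,1]}$, so the irrationality of the particular number quoted in the introduction remains open. It also excludes algebraic values only up to degree $|d|^\delta$, so it does not prove transcendence.

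The proof of Theorem~\ref{main} uses an interpolation determinant in the sense of Laurent \cite{La}. Its entries are Taylor coefficients at the cusp and at all conjugates of the CM point. In spirit it is related to the arithmetic holonomy bounds of Calegari, Dimitrov, and Tang \cite{CDT} and of Bost and Charles \cite{BC}. Two features make it work here. First, we only integrate against powers $Q^{k-1}$ of quadratic polynomials. The Taylor coefficients at the CM point are then algebraic, and the other $2k-2$ components of the Eichler integral, about which we know nothing, never occur. Second, the contributions of the two kinds of points are balanced so that the cost of the large degree and height \emph{decreases} as we pass to higher symmetric powers.

Section~\ref{prelim} collects the facts we need on cycle integrals and Taylor expansions at CM points. In Section~\ref{interp} we prove an interpolation theorem for polynomials in Eichler integrals. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and the applications are derived in Section~\ref{proofapp}.

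\section{Preliminaries}\label{prelim}

We write $w:=2k-2$, $x:=2\pi iz$, $q:=e^x$, and $F^c(z):=\overline{F(-\bar z)}$.

\subsection{Eichler integrals and cycle integrals}

Let $P=[a,b,c]$ and $P_0=[a_0,b_0,c_0]$ be positive definite. If $\tau_P=t\tau_{P_0}+v$ with $t>0$ and $v\in\R$, a change of variables gives
\begin{equation}\label{change}
I_P(F)=(a/a_0)^{k-1}t^{2k-1}I_{P_0}\big(F(tz+v)\big).
\end{equation}
Since $-\bar\tau_P=\tau_P+b/a$ and $P(-z-b/a,1)=P(z,1)$, we also have
\begin{equation}\label{imag}
2i\Im I_P(F)=I_P\big(F(z)+F^c(z+b/a)\big).
\end{equation}
If $F$ is modular for $\Gamma_1(N)$, $t$ is a positive integer, and $v\in\frac1\ell\Z$, then $F(tz+v)$ is modular for $\Gamma_1(Nt\ell^2)$.

\begin{lemma}\label{formula}
Let $\overline\Gamma_P$ be the stabilizer of $P$ in $\Gamma/\{\pm1\}$. Then
\[
\cC(f_{k,P},A)\equiv\frac{2(-1)^{k-1}}{|\overline\Gamma_P|}\Im I_P(f_{k,A})\pmod\Q.
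\]
\end{lemma}

\begin{proof}
Put $f=f_{k,A}$. We use Theorem 4.1, Corollary 4.3, and Lemmas 5.1 and 5.2 of \cite{LS}, which rest on the locally harmonic Maass forms of \cite{BKK}. Written out, they say that the left-hand side is congruent modulo $\Q$ to the value at $\tau=\tau_P$ of
\[
\frac{(-2)^k|d|^{\frac{k-1}2}(i/2)^{2k-1}}{(k-1)!\binom{w}{k-1}|\overline\Gamma_P|}\,
R^{k-1}_{-w}\left(\int_\tau^{i\infty}f(z)(z-\tau)^wdz+\int_{-\bar\tau}^{i\infty}f^c(z)(z+\tau)^wdz\right).
\]
Here $R^{k-1}_{-w}=R_{-2}\circ\dots\circ R_{-w}$ and $R_\kappa=2i\frac{\partial}{\partial\tau}+\frac{\kappa}{\Im\tau}$. The functions $\phi_\alpha=(z-\tau)^{w-\alpha}(z-\bar\tau)^\alpha(\Im\tau)^{-\alpha}$ satisfy $R_{2\alpha-w}\phi_\alpha=-(w-\alpha)\phi_{\alpha+1}$, and no boundary terms arise when we differentiate the integrals. At $\tau=\tau_P$ we have $\phi_{k-1}=(2P(z,1)/\sqrt{|d|})^{k-1}$. The expression therefore equals $-i^{2k-1}|\overline\Gamma_P|^{-1}\big(I_P(f)-\overline{I_P(f)}\big)$.
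\end{proof}

Let $\Pi$ be the $\Q$-span of the functionals $F\mapsto\int_\alpha^\beta F(z)R(z)dz$ on $S_{2k}(\Gamma)$, where $\alpha,\beta$ are cusps and $R\in\Q[z]$ has degree at most $w$. By the theory of modular symbols, $\dim_\Q\Pi=2\dim S_{2k}(\Gamma)$.

\begin{lemma}\label{periods}
Let $Z=\sum\lambda_PP$ with $\lambda_P\in\Q$, and assume that all $\overline\Gamma_P$ are trivial. Then all cycle integrals of $f_{k,Z}$ are rational if and only if $\sum\lambda_PI_P\in\Pi$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be the space of linear functionals $I$ with $\Im I(f_{k,A})\in\Q$ for all $A$. By Lemma~\ref{formula} we have to show that $\Pi'=\Pi$. Katok \cite{Ka} proved that the $f_{k,A}$ span $S_{2k}(\Gamma)$ over $\R$, that $\cC(\cdot,A)$ is a real multiple of the Petersson product with $f_{k,A}$, and that $\Im\cC(f_{k,A},A')\in\Q$. Hence $\dim\Pi'\leq2\dim S_{2k}(\Gamma)$, and the functionals $\cC(\cdot,A)$ span a subspace of $\Pi'$ of at least that dimension. They also lie in $\Pi$, as one sees by moving the base point of the cycle integral to a cusp.
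\end{proof}

\subsection{Singular moduli}

Let $P$ have discriminant $d$. The conjugates of the algebraic integer $j(\tau_P)$ are the numbers $j(\tau_Q)$, where $Q=[a',b',c']$ runs through the primitive reduced forms of some discriminant $d'\mid d$. We have $1+\log^+|j(\tau_Q)|\ll\sqrt{|d|}/a'$. Moreover $|b'|\leq a'\leq\sqrt{|d|}$, and for given $b'$ the number $a'$ divides $b'^2-d'$. The divisor bound thus gives
\begin{equation}\label{height}
\sum_Q\big(1+\log^+|j(\tau_Q)|\big)\ll_\varepsilon|d|^{\frac12+\varepsilon}
\end{equation}
with an effective constant. We also need Masser's theorem \cite[Appendix I]{Mas}: if $j(\tau_P)\neq1728$, then
\begin{equation}\label{masser}
(E_2^*E_4/E_6)(\tau_P)\in\Q(j(\tau_P)),\qquad\text{where }E_2^*(z):=E_2(z)-\frac{3}{\pi\Im z}.
\end{equation}

\subsection{A system of differential equations}

Put
\[
\varphi:=\frac{E_6}{E_4}\in1+q\Z[[q]],\qquad
\vartheta:=\frac1\varphi\frac{d}{dx}=-j\frac{d}{dj},\qquad
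\partial^{[t]}:=\frac1{t!}\frac{d^t}{dj^t},\qquad\varpi:=j(j-1728).
\]
Let $\H^\circ\subset\H$ be the set where $\varpi\neq0$, and let $L_t:=\lcm(1,\dots,t)\leq3^t$, with $L_0:=1$. The operators $\partial^{[t]}$ preserve the ring $\Z((1/j))=\Z((q))$.

Let $V$ be the space of complex polynomials in $z$ of degree at most $w$. For $R\in V$ we set
\[
y_\alpha(R):=\vartheta^\alpha(\varphi^{k-1}R),\qquad0\leq\alpha\leq w,
\]
and we write $y(R)$ for the column vector with these entries. Then $y(R|_{-w}\gamma)=y(R)\circ\gamma$ for $\gamma\in\SL_2(\Z)$.

\begin{lemma}\label{system}
For $z\in\H^\circ$ the map $R\mapsto y(R)(z)$ is an isomorphism $V\to\C^{w+1}$. There are matrices $A_t$ with $\partial^{[t]}y(R)=A_t\,y(R)$ for all $R\in V$, and positive integers $c_1,c_2$ depending only on $k$, such that $c_1L_t^w\varpi^{c_2t}A_t$ has entries in $\Z[j]$.
\end{lemma}

\begin{proof}
The matrix $Y=(y_\alpha(x^\beta))_{0\leq\alpha,\beta\leq w}$ has entries in $\Z[[q]][x]$ of degree at most $w$ in $x$. The transformation rules for Wronskians give $\det Y=\prod_{\alpha\leq w}\alpha!=:c_1$. The matrix $A_t:=(\partial^{[t]}Y)Y^{-1}$ is $\SL_2(\Z)$-invariant, meromorphic on $\H$, and holomorphic on $\H^\circ$. For $t\geq1$ we have
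\[
t\,\partial^{[t]}x=-\partial^{[t-1]}(j\varphi)^{-1}\in\Z((q)).
\]
By the Leibniz rule, $c_1L_t^wA_t$ has entries in $\Z((q))$. Choose $c_2\geq1$ such that $\varpi^{c_2}A_1$ is polynomial in $j$. The recursion $(t+1)A_{t+1}=\partial^{[1]}A_t+A_tA_1$ shows that $\varpi^{c_2t}A_t$ is polynomial in $j$, and the claim follows.
\end{proof}

\begin{lemma}\label{cmdata}
Let $j_0=j(\tau_P)\neq0,1728$ and $Q_P(z):=2\pi iP(z,1)/\sqrt d$. The Taylor series of $\varphi Q_P$ at $\tau_P$ in powers of $j-j_0$ has coefficients in $\Q(j_0)$. If $\sigma$ is an embedding of $\Q(j_0)$ and $j(\tau_\sigma)=\sigma j_0$, then the conjugate series is the Taylor series at $\tau_\sigma$ of $\varphi Q_\sigma$, where $Q_\sigma$ is a polynomial of degree at most two with a simple zero at $\tau_\sigma$.
\end{lemma}

\begin{proof}
At $\tau_P$ the function $Q_P$ and its first two derivatives with respect to $x$ equal $0$, $1$, and $-1/(2\pi\Im\tau_P)$. By Ramanujan's differential equations, the values of $\eta=\varphi Q_P$, $\vartheta\eta$, and $\vartheta^2\eta$ at $\tau_P$ are
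\[
0,\qquad1,\qquad\frac16\,\frac{E_2^*E_4}{E_6}(\tau_P)-\frac{j_0}{2(j_0-1728)}+\frac13.
\]
They lie in $\Q(j_0)$ by \eqref{masser}. By Lemma~\ref{system} for $k=2$, the functions $\varphi Q$ with $\deg Q\leq2$ are the solutions of a third order equation over $\Q[j,1/\varpi]$. Both assertions follow.
\end{proof}

\subsection{Denominators of Taylor coefficients}\label{denoms}

Let $M\geq5$, let $X=X_1(M)$, and let $X^\circ\subset X$ be the image of $\H^\circ$. We use the model of $X$ over $\Q$ whose function field consists of the modular functions with rational Fourier coefficients at $i\infty$. Modular forms and functions that are holomorphic on $\H$ and have algebraic coefficients at $i\infty$ have algebraic coefficients with bounded denominators at every cusp, see \cite[Chapters 3 and 6]{Sh}. Let $\mathcal A_E$ be the coordinate ring of $X^\circ$ over a number field $E$.

Fix a CM point $\tau_P\in\H^\circ$ and put $\beta:=M^2\varpi(\tau_P)^{c_2}$. We say that a function $f$, holomorphic near $\tau_P$, has \emph{type} $\nu$ if there is a positive integer $C$ such that
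\[
C\beta^tL_t^\nu\,(\partial^{[t]}f)(\tau_P)
\]
is an algebraic integer for all $t\geq0$. Types add under multiplication. A primitive with respect to $j$ whose value at $\tau_P$ is algebraic has type larger by one.

\begin{lemma}\label{types}
Every $f\in\mathcal A_E$ has type $0$, and the functions $y_\alpha(Q_P^{k-1})$ have type $w$.
\end{lemma}

\begin{proof}
The second claim follows from Lemmas~\ref{system} and \ref{cmdata}. Since $1/\varpi$ has type $0$, we may assume for the first claim that $f$ is holomorphic on $\H$. We may also assume that its expansions in $q^{1/M}$ at all cusps have algebraic integer coefficients. For $m\in\Z$ we have
\[
\sum_{t\geq0}\partial^{[t]}(q^{m/M})T^t=q^{m/M}\Big(1+\sum_{t\geq1}q^{-1}\partial^{[t]}(q)T^t\Big)^{m/M},
\qquad M^{2t}\binom{m/M}{t}\in\Z.
\]
Hence $M^{2t}\varpi^t\partial^{[t]}f$ again has integral expansions at all cusps. It is holomorphic on $\H$, because $\varpi\,d/dj$ is a holomorphic vector field there. So it is integral over $\Z[j]$, and its value at $\tau_P$ is an algebraic integer.
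\end{proof}

\section{Interpolation by Eichler integrals}\label{interp}

In this section we fix $M\geq5$, positive integers $r$ and $s$, and linearly independent forms
\[
F_{\mu\nu}\in M^0_{2k}(M,E),\qquad1\leq\mu\leq r,\quad1\leq\nu\leq s.
\]
The case $r=s=1$ suffices for all our results except Theorem~\ref{geodesic}.

\subsection{Monodromy}

Let $S$ be the complex vector space of tuples $v=(R_1,\dots,R_s;\xi_1,\dots,\xi_r)$, where $R_\nu\in V$ and the $\xi_\mu$ are holomorphic functions on $\H$ with
\[
\frac{d\xi_\mu}{dx}=\sum_\nu F_{\mu\nu}R_\nu.
\]
There is an exact sequence $0\to\C^r\to S\to\C^s\otimes V\to0$. The group $\Gamma_1(M)$ acts on $S$ by $R\mapsto R|_{-w}\gamma$ and $\xi\mapsto\xi\circ\gamma$. Let $G$ be the Zariski closure of its image.

\begin{lemma}\label{monodromy}
The group $G$ consists of all automorphisms of $S$ which are trivial on $\C^r$ and act on $\C^s\otimes V$ through an element of $\SL_2(\C)$.
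\end{lemma}

\begin{proof}
Since $\Gamma_1(M)$ is Zariski dense in $\SL_2(\C)$, we only have to show that $G$ contains the unipotent group
\[
\mathfrak U=\Hom(\C^s\otimes V,\C^r)=V^*\otimes\C^{r\times s}.
\]
The intersection $G\cap\mathfrak U$ is an $\SL_2(\C)$-stable subspace. If it is proper, then it is annihilated by $1\otimes\lambda$ for some non-zero linear form $\lambda=(\lambda_{\mu\nu})$, because $V$ is irreducible. A splitting of $S$ yields a cocycle $G\to\mathfrak U$. Its composite with $1\otimes\lambda$ factors through the reductive group $G/(G\cap\mathfrak U)$ and is therefore a coboundary. On $\Gamma_1(M)$ this composite is the Eichler cocycle of $\sum\lambda_{\mu\nu}F_{\mu\nu}\neq0$. This contradicts the injectivity of the Eichler--Shimura map $M_{2k}(\Gamma_1(M))\to H^1(\Gamma_1(M),V^*)$.
\end{proof}

\subsection{Symmetric powers}

Fix $n\geq2$ and put $W:=\Sym^nS$. We write $[v]^n$ for the $n$-th power of a vector in a symmetric algebra. Let $H\subset\Sym^nV$ be the span of the $[Q^{k-1}]^n$ with $\deg Q\leq2$. With $p:=s(2k-1)$ we set
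\begin{equation}\label{rho}
\rho_1:=\dim\Sym^n\C^s\leq(n+1)^{s-1},\qquad\rho_2:=\dim H\leq(n+1)^w,\qquad\epsilon:=\frac{r!\,p^{r+1}}{n^r}.
\end{equation}
Any complement $S_0$ of $\C^r$ in $S$ is identified with $\C^s\otimes V$. The rule $[\theta]^n\otimes[R]^n\mapsto[\theta\otimes R]^n$ then embeds $\Sym^n\C^s\otimes\Sym^nV$ into $\Sym^nS_0\subset W$. We obtain subspaces
\[
U(S_0):=\Sym^n\C^s\otimes H,\qquad U(S_0,Q):=\Sym^n\C^s\otimes[Q^{k-1}]^n
\]
of $W$, of dimensions $\rho_1\rho_2$ and $\rho_1$.

\begin{lemma}\label{stable}
Let $W'\subset W$ be stable under $\Gamma_1(M)$, and let $Q$ be a polynomial of degree at most two with a simple zero. Then
\[
\dim\big(W'\cap U(S_0)\big)\leq\epsilon\dim W',\qquad
\dim\big(W'\cap U(S_0,Q)\big)\leq\frac{\epsilon}{\rho_2}\dim W'.
\]
\end{lemma}

\begin{proof}
Choose bases $X_1,\dots,X_p$ of $S_0$ and $Y_1,\dots,Y_r$ of $\C^r$, and view $W$ as a space of homogeneous polynomials in these. By Lemma~\ref{monodromy}, $W'$ is stable under all operators $Y_\mu\,\partial/\partial X_\alpha$. Put $W_0:=W'\cap\Sym^nS_0$.

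Let $0\leq t\leq n/p$. Every monomial of degree $n$ in the $X_\alpha$ has an exponent which is at least $t$, so the operators $(\partial/\partial X_\alpha)^t$ have no common kernel on $W_0$. One of them therefore maps $W_0$ onto a space $W_t$ of dimension at least $p^{-1}\dim W_0$. The space $W'$ contains the product of $W_t$ with every monomial of degree $t$ in the $Y_\mu$. These products are linearly independent, and as $t$ varies there are at least $(n/p)^r/r!$ of them. Thus $\dim W_0\leq\epsilon\dim W'$, which gives the first inequality.

Write $W'\cap U(S_0,Q)=\Theta\otimes[Q^{k-1}]^n$. By Lemma~\ref{monodromy}, $W'$ is stable under the action of $\SL_2(\C)$ that preserves $S_0$. The scalar multiples of the translates of $Q$ are dense among the polynomials of degree at most two. Hence $W_0$ contains $\Theta\otimes H$, and the second inequality follows.
\end{proof}

\subsection{The interpolation theorem}

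We call the $p+r$ functions $y_\alpha(R_\nu)$ and $\xi_\mu$ the \emph{coordinates} of $v\in S$. By Lemma~\ref{system} and the equation
\begin{equation}\label{xi}
\vartheta\xi_\mu=\sum_\nu\frac{F_{\mu\nu}}{\varphi^k}\,y_0(R_\nu),
\end{equation}
the coordinate vectors are exactly the solutions of a linear differential system with coefficients in $\mathcal A_E$. Let $\Phi([v]^n)$ be the vector of all monomials of degree $n$ in the coordinates of $v$, and extend $\Phi$ linearly to $W$. The $\Phi(u)$ with $u\in W$ are the horizontal sections of a meromorphic connection on the trivial bundle $\cW$ of rank $\dim W$ on $X$. The connection is holomorphic on $X^\circ$, and its monodromy is the action of $\Gamma_1(M)$ on $W$. Let $\nabla$ be the covariant derivative along $\vartheta$.

At a point $\fp\in X^\circ$ with a chosen lift to $\H$, the map $\Phi$ identifies the stalk $\cW_\fp$ with $W\otimes\cO_\fp$. Under this identification $\nabla=1\otimes\vartheta$.

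At the cusp $\infty$, the coordinates are polynomials in $x$ whose coefficients are holomorphic functions of $q$ for $|q|\leq e^{-4\pi}$. Replacing $x$ by $x+c$ while keeping $q$ fixed defines a unipotent group $\exp(c\sN)$ acting on $S$ and on $W$. For $c=2\pi i$ this is the action of $z\mapsto z+1$, so every $\Gamma_1(M)$-stable subspace is $\sN$-stable. Let $\Phi^\flat(u)$ be the power series in $q$ obtained from $\Phi(u)$ by setting $x=0$. Then
\begin{equation}\label{flat}
\Phi(u)=\Phi^\flat(\exp(x\sN)u).
\end{equation}
For $x=0$ and $q=0$ the coordinates of $v$ are the derivatives of the $R_\nu$ at $0$ and the constant terms of the $\xi_\mu$, and these determine $v$. Hence $\Phi^\flat$ identifies $\cW_\infty$ with $W\otimes\cO_\infty$, and $\nabla=1\otimes\vartheta-\sN\otimes\varphi^{-1}$.

Let $S_\infty\subset S$ be the complement of $\C^r$ on which all $\xi_\mu$ tend to $0$ at $i\infty$, and put $U_\infty:=U(S_\infty)$. This space is $\sN$-stable. Let $\Sigma\subset X^\circ$ be a set of $h$ points with chosen lifts. For each $\fp\in\Sigma$ let $U_\fp$ be a subspace of the form $U(S_0,Q)$ as in Lemma~\ref{stable}, where $S_0$ and $Q$ may depend on $\fp$. Let $B$ be the divisor of zeros of $j$ on $X$.

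\begin{proposition}\label{interpolation}
There is a constant $C_*$, independent of the positive integers $m$, $m_0$, and $m_\infty$, such that the restriction map
\[
H^0\big(X,\cW^\vee(mB)\big)\longrightarrow\big(U_\infty^*\otimes\cO_\infty/\fm_\infty^{m_\infty}\big)\oplus\bigoplus_{\fp\in\Sigma}\big(U_\fp^*\otimes\cO_\fp/\fm_\fp^{m_0}\big)
\]
is surjective whenever $m\geq\epsilon\,(m_\infty+hm_0/\rho_2)+C_*$.
\end{proposition}

The argument is the Wronskian proof of Shidlovsky's lemma at several points, as in \cite{BB,Fi}, applied on the dual side.

\begin{proof}
Put $m_\fp:=m_0$ for $\fp\in\Sigma$. Let $\cW^+\supset\cW$ be the bundle whose stalk at $\fp\in\Sigma\cup\{\infty\}$ is
\[
W\otimes\cO_\fp+U_\fp\otimes\fm_\fp^{-m_\fp},
\]
and which equals $\cW$ elsewhere. The kernel of the restriction map on the level of sheaves is the dual of $\cW^+(-mB)$. If the map is not surjective, then this kernel has non-zero $H^1$. By Serre duality, $\cW^+(-mB)\otimes\Omega^1_X$ then has a non-zero section.

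Contracting with $\vartheta$, we get a non-zero section $\psi$ of $\cW^+(-mB+B_0)$, where $B_0$ is an effective divisor independent of $m,m_0,m_\infty$. By the local descriptions of $\nabla$, we can choose $B_0$ so large that $\nabla^t\psi$ is a section of $\cW^+(-mB+(t+1)B_0)$ for every $t$.

Let $e$ be maximal such that $\psi\wedge\nabla\psi\wedge\dots\wedge\nabla^{e-1}\psi\neq0$. These $e$ sections generically span a $\nabla$-stable subbundle $\cW'\subset\cW$, which corresponds to a $\Gamma_1(M)$-stable subspace $W'\subset W$ of dimension $e$. We have $\deg\cW'\leq0$, because $\cW$ is trivial. The saturation of $\cW'$ in $\cW^+$ has stalks
\[
W'\otimes\cO_\fp+(W'\cap U_\fp)\otimes\fm_\fp^{-m_\fp}.
\]
The wedge product is a non-zero section of the determinant of this saturation, twisted by $-emB+e^2B_0$. Taking degrees and using Lemma~\ref{stable}, we find
\[
0\leq\sum_\fp m_\fp\dim(W'\cap U_\fp)-em\deg B+e^2\deg B_0
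\leq e\Big(\epsilon m_\infty+\frac{\epsilon hm_0}{\rho_2}-m+\dim W\deg B_0\Big).
\]
This is impossible if $C_*>\dim W\deg B_0$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proofmain}

We prove the following more general statement. Theorem~\ref{main} is the case $s=1$.

\begin{theorem}\label{rank}
Let $s\geq1$, $r=2s-1$, and $\delta=\frac{1}{50(k+s)}$. Let $P=[a,b,c]$ be positive definite of discriminant $d$, and let $\max(a,M,[E:\Q])\leq|d|^\delta$. Let $F_{\mu\nu}\in M^0_{2k}(M,E)$ be $rs$ linearly independent forms, and let $c_{\mu\nu}\in E(j(\tau_P))$. If $|d|$ exceeds an effective constant depending only on $k$ and $s$, then the $r\times s$ matrix
\[
\big(\pi^kI_P(F_{\mu\nu})-c_{\mu\nu}\big)
\]
has rank $s$.
\end{theorem}

We replace $M$ by $5M$ and $E$ by $E(i,\sqrt d)$, which changes $M$ and $[E:\Q]$ by bounded factors. After rescaling the $c_{\mu\nu}$ we may then replace $\pi^kI_P(F)$ by
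\[
J(F):=\int_{\tau_P}^{i\infty}FQ_P^{k-1}dx=(2\pi i)^k(\sqrt d)^{1-k}I_P(F).
\]
Suppose that the rank is less than $s$. Then there is a non-zero $\theta^*\in\C^s$ with
\begin{equation}\label{relation}
\sum_\nu\theta^*_\nu J(F_{\mu\nu})=\sum_\nu\theta^*_\nu c_{\mu\nu}\qquad(1\leq\mu\leq r).
\end{equation}
Put $g:=2\pi\Im\tau_P\geq|d|^{\frac12-\delta}$ and $j_0:=j(\tau_P)$. We may assume that $g$ is large, so that $\tau_P\in\H^\circ$. Let $K:=\{f(\tau_P):f\in\mathcal A_E\}$. This is a number field containing $E(j_0)$, and $[K:\Q(j_0)]\leq[E:\Q]M^2$. For each embedding $\sigma:K\to\C$ we put $\lambda_\sigma:=1+\log^+|\sigma j_0|$. By \eqref{height},
\begin{equation}\label{Lambda}
\Lambda:=\sum_{\sigma:K\to\C}\lambda_\sigma\ll[E:\Q]\,M^2|d|^{\frac12+\frac\delta2}.
\end{equation}
Here and below, implied constants are effective and depend only on $k$ and $s$. We write $C_*$ for constants which may depend on all the data and on $n$, but not on the parameters $m,m_0,m_\infty$.

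\begin{proposition}\label{key}
If \eqref{relation} holds, then for every integer $n\geq2$ we have
\[
g\ll[E:\Q]\,\Lambda\,\frac{\log n}{\sqrt n}+n^{2k+2s}\log M.
\]
\end{proposition}

Theorem~\ref{rank} follows by taking $n=\lceil|d|^{12\delta}\rceil$. Indeed, by \eqref{Lambda} the right-hand side is then
\[
\ll\big(|d|^{\frac12-\frac32\delta}+|d|^{\frac{12}{25}}\big)\log|d|.
\]
Since $\delta\leq\frac1{150}$, this contradicts $g\geq|d|^{\frac12-\delta}$ once $|d|$ exceeds an effective bound.

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: The subspaces.} The $h:=[K:E]\leq\Lambda$ embeddings $\sigma$ of $K$ that fix $E$ correspond to distinct points $\fp_\sigma\in X^\circ$. Choose lifts $\tau_\sigma\in\H$ with $\tau_{\rm id}=\tau_P$, and let $Q_\sigma$ be as in Lemma~\ref{cmdata}. For $\theta\in\C^s$ define $v_\sigma(\theta)\in S$ by
\[
R_\nu=\theta_\nu Q_\sigma^{k-1},\qquad\xi_\mu(\tau_\sigma)=-\sum_\nu\theta_\nu\,\sigma(c_{\mu\nu}).
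\]
Let $U_\sigma$ be the span of the $[v_\sigma(\theta)]^n$. As $v_\sigma$ is linear in $\theta$, its image lies in some complement $S_0$ of $\C^r$, and $U_\sigma=U(S_0,Q_\sigma)$. So Proposition~\ref{interpolation} applies to the points $\fp_\sigma$ and the spaces $U_\sigma$. The relation \eqref{relation} says that $v_{\rm id}(\theta^*)\in S_\infty$, and hence
\begin{equation}\label{common}
0\neq u^*:=[v_{\rm id}(\theta^*)]^n\in U_{\rm id}\cap U_\infty.
\end{equation}

Choose $\rho_1$ vectors $\theta\in\Z^s$ such that the $[\theta]^n$ form a basis of $\Sym^n\C^s$. Choose $\rho_2$ polynomials $Q\in\Z[x]$ of degree at most two such that the $[Q^{k-1}]^n$ form a basis of $H$. We use the resulting bases $[v_\sigma(\theta)]^n$ of $U_\sigma$ and $[\theta\otimes Q^{k-1}]^n$ of $U_\infty$.

\medskip
\emph{Step 2: The determinant.} Let $m_0$ be a large integer, and put
\begin{equation}\label{params}
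\kappa:=\frac{\Lambda}{\rho_1\rho_2\sqrt n},\qquad m_\infty:=\lceil\kappa m_0\rceil,\qquad m:=\Big\lceil\epsilon\Big(m_\infty+\frac{hm_0}{\rho_2}\Big)+C_*\Big\rceil,
\end{equation}
with $C_*$ from Proposition~\ref{interpolation}. The graded module $\bigoplus_mH^0(X,\cO(mB))$ is finitely generated over the polynomial ring on the sections $1$ and $1/j$ of degree one. So there is a finite set $\mathcal F$ of functions defined over $\Q$, with poles only on $B$ and independent of $m$, such that $H^0(X,\cO(mB))$ lies in the span of the $j^{-l}f$ with $f\in\mathcal F$ and $0\leq l\leq m$. Each $f\in\mathcal F$ becomes a holomorphic modular form after multiplication by a power of $E_4$, so we may assume that $f\in\Z[[q]]$.

We form a matrix whose rows are indexed by the triples $(l,f,\alpha)$, where $\alpha$ labels a component $\Phi_\alpha$ of $\Phi$. Its columns and their entries are:
\begin{enumerate}
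\item[(i)] for $u$ in the basis of $U_\infty$ and $0\leq t<m_\infty$, the coefficient of $q^t$ in $j^{-l}f\,\Phi^\flat_\alpha(u)$;
\item[(ii)] for each $\sigma$ fixing $E$, for $u$ in the basis of $U_\sigma$, and for $0\leq t<m_0$, the value of $\partial^{[t]}\big(j^{m-l}f\,\Phi_\alpha(u)\big)$ at $\tau_\sigma$.
\end{enumerate}
The factor $j^m$ is a unit at $\fp_\sigma$, so the columns are linearly independent by Proposition~\ref{interpolation}. We fix a non-singular square submatrix containing all $\rho_1\rho_2m_\infty+h\rho_1m_0$ columns.

\medskip
\emph{Step 3: Denominators.} The entries of type (i) lie in $E$. The series $j^{-l}f$ and the coordinates $y_\alpha(\theta_\nu Q^{k-1})$ have integer coefficients. For $t\geq1$, the coefficient of $q^t$ in a coordinate $\xi_\mu$ becomes integral after multiplication by $C_*t^{2k-1}$. A monomial contains at most $n$ such factors. If $t_1\geq t_2\geq\dots$ are positive integers with sum less than $m_\infty$, then $t_e\leq m_\infty/e$. Hence the columns of type (i) become integral after multiplication by the integer
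\[
C_*\prod_{e=1}^nL_{\lfloor m_\infty/e\rfloor}^{2k-1}\leq C_*\exp\big(O(m_\infty\log n)\big).
\]

For $\theta\in\Z^s$, the coordinates of $v_{\rm id}(\theta)$ have Taylor coefficients in $K$. Applying $\sigma$ gives the Taylor coefficients of the coordinates of $v_\sigma(\theta)$. Both facts follow from Lemma~\ref{cmdata} and \eqref{xi}. By Lemma~\ref{types} and \eqref{xi} these coordinates have type $2k-1$, so $f\Phi_\alpha(u)$ has type $(2k-1)n$. The Taylor coefficients of $j^{m-l}$ are algebraic integers. Hence the column $(\sigma,u,t)$ of type (ii) becomes integral after multiplication by
\[
C_*\,\sigma(\beta)^tL_{m_0}^{(2k-1)n},
\]
with a positive integer $C_*$ independent of the column.

Let $\Xi\neq0$ be the determinant after these multiplications. It is an algebraic integer. Automorphisms of $\C$ over $E$ permute the columns, so $\Xi^2\in E$. If $\iota$ runs through automorphisms of $\C$ representing the embeddings of $E$, we get
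\begin{equation}\label{liouville}
\prod_\iota|\iota\Xi|\geq1.
\end{equation}

\medskip
\emph{Step 4: The size of the entries.} Applying $\iota$ replaces the $F_{\mu\nu}$ by conjugate modular forms and $\sigma$ by $\iota\sigma$. The following bounds hold for all these conjugates.

On the circle $|q|=e^{-4\pi}$ we have $|j^{-l}|\leq1$. By Cauchy's inequality, the rescaled entries of type (i) are at most
\begin{equation}\label{bound1}
C_*\exp\big(O(m_\infty\log n)\big).
\end{equation}
For type (ii) we use the disc $|j-\sigma j_0|\leq r_\sigma:=\frac12\min(1,|\sigma j_0|,|\sigma j_0-1728|)$. The functions $f\Phi_\alpha(u)$ are holomorphic and bounded by $C_*$ there, and $|j|^{m-l}\leq e^{m\lambda_\sigma}$. Moreover $|\sigma\beta|/r_\sigma\leq M^2\exp(O(\lambda_\sigma))$. So the rescaled entries belonging to an embedding $\sigma$ of $K$ are at most
\begin{equation}\label{bound2}
C_*\exp\big(O\big((m+nm_0\log M)\lambda_\sigma\big)\big).
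\end{equation}

\medskip
\emph{Step 5: The gain from the relation.} For $\Xi$ itself we can do better. Change the basis of $U_{\rm id}$ to one containing $u^*$. This multiplies the determinant by a factor between $C_*^{-m_0}$ and $C_*^{m_0}$, and \eqref{bound2} remains valid. By \eqref{flat},
\[
j^{-l}f\,\Phi_\alpha(u^*)=\sum_{e}\frac{x^e}{e!}\sum_{t\geq0}\gamma_{e,t}\,q^t,
\]
where the sum over $e$ is finite and $\gamma_{e,t}$ is the coefficient of $q^t$ in $j^{-l}f\,\Phi_\alpha^\flat(\sN^eu^*)$. By \eqref{common}, all $\sN^eu^*$ lie in $U_\infty$. So for $t<m_\infty$ the numbers $\gamma_{e,t}$, viewed as a column indexed by $(l,f,\alpha)$, form a linear combination of the columns of type (i). The functions $j^mx^eq^t$ do not depend on the row. Therefore we may delete all terms with $t<m_\infty$ from this sum before forming the $m_0$ columns attached to $u^*$, without changing the determinant.

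We have $|\gamma_{e,t}|\leq C_*e^{4\pi t}$. On the disc $|j-j_0|\leq\frac12$ we have $|q|\leq2e^{-g}$ and $|x|\leq C_*$. The remaining terms thus contribute at most $C_*(2e^{4\pi-g})^{m_\infty}$. Hence in each of these $m_0$ columns the bound \eqref{bound2} improves by the factor $\exp(-gm_\infty+O(m_\infty))$.

\medskip
\emph{Step 6: Conclusion.} We expand the determinants in \eqref{liouville}. The number of terms and the constants $C_*$ contribute at most $C_*m_0\log m_0$ to the logarithm. We obtain
\[
gm_0m_\infty\ll m_0m_\infty+[E:\Q]\rho_1\rho_2m_\infty^2\log n+\rho_1m_0(m+nm_0\log M)\Lambda+C_*m_0\log m_0.
\]
Divide by $m_0m_\infty$ and let $m_0\to\infty$. By \eqref{params} and $h\leq\Lambda$,
\begin{align*}
g&\ll1+[E:\Q]\rho_1\rho_2\kappa\log n+\rho_1\epsilon\Lambda+\frac{\rho_1\epsilon\Lambda^2}{\rho_2\kappa}+\frac{\rho_1n\Lambda\log M}{\kappa}\\
&=1+[E:\Q]\Lambda\frac{\log n}{\sqrt n}+\rho_1\epsilon\Lambda+\rho_1^2\epsilon\sqrt n\,\Lambda+\rho_1^2\rho_2n^{\frac32}\log M.
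\end{align*}
Since $r=2s-1$, we have $\rho_1^2\epsilon\ll1/n$ and $\rho_1^2\rho_2n^{3/2}\ll n^{2k+2s}$ by \eqref{rho}. This proves the proposition, and with it Theorems~\ref{rank} and \ref{main}.
\end{proof}

\section{The Proofs of Theorems \ref{converse}, \ref{every}, \ref{geodesic}, and \ref{epstein}}\label{proofapp}

In each proof, the level, the degree of the coefficient field, and the first coefficient of the quadratic form are bounded by a constant times a fixed power of $|d|^\delta$. So Theorems~\ref{main} and \ref{rank} apply once $\delta$ is small and $d_0$ is large in terms of $k$. All CM points involved have large imaginary part, so their stabilizers are trivial.

\begin{proof}[Proof of Theorem \ref{converse}]
By \eqref{change} we have $\sum\lambda_PI_P(F)=I_{P_0}(F|Z)$. By Lemma~\ref{periods}, all cycle integrals of $f_{k,Z}$ are rational if and only if the functional $F\mapsto I_{P_0}(F|Z)$ lies in $\Pi$. This gives a linear map from the space of such $Z$ to $\Pi$, and its kernel contains the functional relations.

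Conversely, let $Z$ lie in the kernel. If $F\in S_{2k}(\Gamma)$ has rational coefficients, then $F|Z$ lies in $M^0_{2k}(N\ell^3,\Q(e^{2\pi i/\ell}))$ and $I_{P_0}(F|Z)=0$. Theorem~\ref{main} gives $F|Z=0$. Such $F$ span $S_{2k}(\Gamma)$, so $Z$ is a functional relation. The theorem follows because $\dim\Pi=2\dim S_{2k}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
By the assumption on $k$, there is a normalized cuspidal eigenform $f=\sum a_mq^m$ of level one and weight $2k$. Let $E_f\subset\R$ be its coefficient field, and let $p$ be a prime dividing $N$.

Suppose that all cycle integrals of $f_{k,P}$ are rational. Then $I_P\in\Pi$, so $I_P(f(z))$ and $I_P(f(pz))$ are rational combinations of modular symbols of $f$. By Manin's theorem on periods \cite{Man}, their imaginary parts lie in a one-dimensional $E_f$-vector space. Put $\zeta=e^{2\pi ib/a}$ and
\[
G_1=\sum_ma_m(1+\zeta^m)q^m,\qquad G_2=\sum_ma_m(1+\zeta^{pm})q^{pm}.
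\]
These forms lie in $M^0_{2k}(pa^2,E_f(\zeta))$. By \eqref{imag}, the numbers $I_P(G_1)$ and $I_P(G_2)$ are linearly dependent over $E_f$. This contradicts Theorem~\ref{main}, provided that $G_1$ and $G_2$ are linearly independent.

Since $a_4=a_2^2-2^{2k-1}$, one of $a_2,a_4$ is non-zero, and so neither $G_1$ nor $G_2$ vanishes. If $\zeta\neq-1$, then only $G_1$ has a term $q^1$. If $\zeta=-1$ and $p$ is odd, then $G_2(z)=G_1(pz)$. If $\zeta=-1$ and $p=2$, then $G_2=2f(2z)$ and $G_1=2a_2f(2z)-2^{2k}f(4z)$. In each case the two forms are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Let $F_1,\dots,F_s$ be a basis of $S_{2k}(\SL_2(\Z))$ with rational coefficients. We first show that the forms $F_\nu(z+b/\ell)$ with $1\leq\nu\leq s$ and $b\in(\Z/\ell\Z)^\times$ are linearly independent.

Suppose that $\sum_{b\bmod\ell}G_b(z+b/\ell)=0$ with cusp forms $G_b$ of level one and $G_0=0$. For $t$ prime to $\ell$, the form $\widehat G_t=\sum_be^{2\pi ibt/\ell}G_b$ has vanishing coefficients in the class $t$ modulo $\ell$. Write $\widehat G_t=\sum_f\gamma_ff$ in terms of normalized eigenforms. Then $\sum_{f,\chi}\gamma_f\overline{\chi}(t)\,f\otimes\chi=0$, where $\chi$ runs through the characters modulo $\ell$. The twists $f\otimes\chi$ have distinct systems of Hecke eigenvalues away from $\ell$, since a non-trivial twist is a newform of level $\ell^2$. Hence $\widehat G_t=0$ for all $t$ prime to $\ell$. So $G_b$ does not depend on $b$, and it vanishes.

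Now write $f_{k,A}=\sum\theta_\nu F_\nu$ with $\theta\neq0$. Suppose that the assertion of the theorem fails. By Lemma~\ref{formula}, the rational vectors $(\lambda_b)$ with $\sum\lambda_b\Im I_{P_b}(f_{k,A})\in\Q$ then form a space of dimension at least $4s$. So there are $4s-1$ independent vectors $(\lambda_{\mu b})_b$ for which the sum is zero. By the previous paragraph, the forms
\[
F^\pm_{\mu\nu}(z):=\sum_{b=1}^{(\ell-1)/2}\lambda_{\mu b}F_\nu(z\pm b/\ell)\in M^0_{2k}\big(\ell^2,\Q(e^{2\pi i/\ell})\big)
\]
are linearly independent. By \eqref{change} and \eqref{imag},
\[
\sum_\nu\theta_\nu I_{P_0}(F^+_{\mu\nu})+\sum_\nu\overline{\theta}_\nu I_{P_0}(F^-_{\mu\nu})=0\qquad(1\leq\mu\leq4s-1).
\]
This contradicts Theorem~\ref{rank}, applied with $2s$ in place of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epstein}]
Let $\tau=u+iv$. We use the Fourier expansion of the Epstein zeta function \cite{SC} and the standard integral representation of the Bessel function $K_{k-1/2}$. They show that $\sum_{(m,n)\neq(0,0)}|m+n\tau|^{-2k}$ is the sum of a function of $v$ alone and
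\[
\frac{8\pi^{2k}v^{1-2k}}{(k-1)!^2}\sum_{m\geq1}\sigma_{2k-1}(m)\cos(2\pi mu)\int_v^\infty e^{-2\pi my}(y^2-v^2)^{k-1}dy.
\]
All $\tau_{P_b}$ have the same imaginary part. Hence there is a non-zero $\gamma\in\Q(\sqrt d)$ with
\[
\zeta_{P_b}(k)-\zeta_{P_0}(k)=\gamma\,\pi^{2k}I_{P_0}(F_b),\qquad F_b:=\sum_{m\geq1}\sigma_{2k-1}(m)\Big(\cos\frac{2\pi mb}{\ell}-1\Big)q^m.
\]
The series $F_b$ is a rational multiple of $E_{2k}(z+b/\ell)+E_{2k}(z-b/\ell)-2E_{2k}(z)$, so it lies in $M^0_{2k}(\ell^2,\Q(e^{2\pi i/\ell}))$. The functions $m\mapsto\cos(2\pi mb/\ell)$ with $0\leq b\leq\ell/2$ are linearly independent, and so are the $F_b$ with $1\leq b\leq\ell/2$. It remains to apply Theorem~\ref{main} to the field obtained from the given number field by adjoining $\sqrt d$ and $e^{2\pi i/\ell}$.
\end{proof}

\end{document}
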